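\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\nabla}
\newcommand{\Dp}{\nabla^{\parallel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{Weak solutions of the Ricci flow and the Dini threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haslhofer and Naber characterized the Ricci flow, among smooth complete families of metrics with bounded curvature, by four estimates on path space, and proposed to define weak solutions in this way. We determine how rough the metrics may be for the characterization to survive. If the metrics are Dini continuous in space and the volume form is Lipschitz in time, then each of the estimates forces the family to be a smooth Ricci flow, after a time-independent change of smooth structure. No completeness or curvature bound is needed, and it suffices to have the estimate at a single base point with an arbitrary constant. The Dini condition is optimal: for every concave modulus of continuity that violates it, we construct a static weak solution with that modulus which is not smooth in any coordinates.
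\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Let $(M,g_t)$ be a smooth family of complete Riemannian manifolds with $|\mathrm{Rm}|+|\partial_tg|+|\D\partial_tg|$ bounded. Building on Naber's work in the static case \cite{Nab}, Haslhofer and Naber \cite{HN} proved that
\begin{equation}\label{RF}
\partial_tg_t=-2\Ric_{g_t}
\end{equation}
is equivalent to each of four sharp inequalities on path space: a gradient estimate, a martingale estimate, a log-Sobolev inequality and a spectral gap. Their purpose was to take these inequalities as the definition of a weak solution.

The theorem has since been extended in several directions. Cheng and Thalmaier \cite{CT} characterized pinched Ricci curvature and geometric flows by functional inequalities, allowing curvature bounds that vary from point to point. Kennedy \cite{Kennedy} found a Bochner formula on path space, and Koirala \cite{Koi} a Bobkov inequality. Choi and Haslhofer \cite{CH} proved that the estimates hold on noncollapsed limits of Ricci flows and on singular Ricci flows. Other weak formulations have been given by Lott \cite{Lott}, Erbar--Li--Schultz \cite{ELS} and Lakzian \cite{Lak}.

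To our knowledge, the passage from the path space estimates back to \eqref{RF} has only been made for metrics that are assumed to be smooth. For a notion of weak solution one also wants a regularity theorem, saying that a rough family which satisfies the estimates is a classical Ricci flow. The cleanest possible statement would be that this holds for all continuous metrics. We show that this statement is false, and we find the exact modulus of continuity at which it becomes true.

Our main result, Theorem \ref{main}, extends the theorem of \cite{HN} to metrics that are only Dini continuous in space, for example H\"older continuous with any exponent. It requires neither completeness nor curvature bounds. It is also stronger for smooth metrics. In \cite{HN,CT} the equation at a point is read off from the sharp constant for paths starting at that point. Here one base point and any finite constant give the equation everywhere. Theorem \ref{counter} shows that the Dini condition cannot be weakened.

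\subsection{Stochastic analysis on rough evolving manifolds}

A \textbf{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \textbf{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. Throughout, $M$ is a connected smooth $n$-manifold without boundary, and $I=(0,T]$.

\begin{definition}[Dini family]
A continuous family $(g_t)_{t\in I}$ of Riemannian metrics on $M$ is a \textbf{Dini family} if, locally in $M\times I$ and in coordinates, with $\rho=\sqrt{\det g_{ij}}$,
\[
|g_{ij}(x,t)-g_{ij}(x',t)|\le\omega(|x-x'|),\qquad |\rho(x,t)-\rho(x,t')|\le C|t-t'|
\]
for some Dini modulus $\omega$ and some $C<\infty$.
\end{definition}

The condition on $\rho$ gives a weak meaning to the heat equation $\partial_tu=\Delta_{g_t}u$. We call its local weak solutions \textbf{caloric}. In Section \ref{sec_heat} we show that they have continuous gradients, and we construct \textbf{Brownian motion} $X_\tau\in M\times\{t-\tau\}$ based at any point $(x,t)$. It is defined up to a lifetime $\zeta\le t$, and functions of $X_\tau$ are set to zero for $\tau\ge\zeta$. We write $E=E_{(x,t)}$ for the expectation, $\Sigma_\tau$ for the augmented natural filtration, $F^\tau=E[F|\Sigma_\tau]$, and $P_{st}f(x)=E_{(x,t)}f(X_{t-s})$.

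Since $g$ has no Christoffel symbols, parallel transport needs a definition. Let
\[
\Pi_\tau:(T_{X_\tau}M,g_{t-\tau})\to(T_xM,g_t),\qquad \tau<\zeta,
\]
be a continuous adapted family of linear isometries with $\Pi_0=\mathrm{id}$. For caloric $u$ put $N^u_\tau=\Pi_\tau\D u(X_\tau)$. The \textbf{antidevelopment} is the local martingale $W$ in $T_xM$ with $W_0=0$ and $d\,u(X)=\ip{N^u,dW}$ for all caloric $u$. Statements about locally defined functions along $X$ are always meant while $X$ is in their domain.

\begin{definition}[Stochastic parallel transport]\label{def_transport}
We call $\Pi$ a \textbf{stochastic parallel transport} if there is a continuous adapted process $\A$ of symmetric endomorphisms of $T_xM$, of locally finite variation and with $\A_0=0$, such that for every caloric $u$
\begin{equation}\label{bochner}
dN^u=H^u\,dW+d\A\,N^u
\end{equation}
for some predictable process $H^u$ of symmetric endomorphisms.
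\end{definition}

Thus we only ask that Hessians and the Ricci term be symmetric. This turns out to determine $\Pi$.

\begin{theorem}[Existence and uniqueness of parallel transport]\label{thm_transport}
On a Dini family there is at most one stochastic parallel transport at each base point. If $g$ is smooth, it exists and is the one of \cite{HN}. It also exists at every base point if
\begin{equation}\label{S3}
|\D P_{st}f|^2\le P_{st}|\D f|^2\qquad\text{for all $f\in C^1_c(M)$ and $s<t$ in $I$.}
\end{equation}
\end{theorem}

A \textbf{cylinder function} is a linear combination of constants and of \textbf{elementary} functions $F=u(X_{\sigma_1},\dots,X_{\sigma_k})$, where $u\in C_c^1(M^k)$ and $0\le\sigma_1<\dots<\sigma_k<t$. The \textbf{parallel gradients} are defined by linearity and
\[
\Dp_\tau F=\sum_{\sigma_j\ge\tau}\Pi_{\sigma_j}\D^{(j)}u(X_{\sigma_1},\dots,X_{\sigma_k}),\qquad \Dp=\Dp_0 .
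\]
Both $F$ and its gradients vanish on $\{\zeta\le\sigma_k\}$.

\subsection{Characterization of solutions of the Ricci flow}

In the following theorem, every inequality is required for all cylinder functions $F$. The existence of $\Pi$ at the base points concerned is part of each condition other than (R1).

\begin{theorem}[Characterization and regularity]\label{main}
For every Dini family $(M,g_t)_{t\in I}$ the following conditions are equivalent.
\begin{enumerate}
\item[(R1)] There is a smooth structure on $M$, independent of $t$ and $C^1$-compatible with the given one, in which $g$ is smooth on $M\times I$ and solves \eqref{RF}. Moreover,
\begin{equation}\label{H}
P_{st}1=1,\qquad \sup_{x\in M,\ s<t\le T}|\D P_{st}f|(x)<\infty\qquad(s\in I,\ f\in C^1_c(M)).
\end{equation}
\item[(R2)] At every base point, $|\D_xE_{(x,t)}F|\le E|\Dp F|$.
\item[(R3)] At every base point, $E\frac{d[F^\bullet]_\tau}{d\tau}\le2E|\Dp_\tau F|^2$ for almost every $\tau$.
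\item[(R4)] At every base point and for all $0\le\tau_1<\tau_2\le t$,
\[
E\big[(F^2)^{\tau_2}\log(F^2)^{\tau_2}-(F^2)^{\tau_1}\log(F^2)^{\tau_1}\big]\le4E\int_{\tau_1}^{\tau_2}|\Dp_\tau F|^2d\tau .
\]
\item[(R5)] At every base point and for all $0\le\tau_1<\tau_2\le t$,
\[
E(F^{\tau_2}-F^{\tau_1})^2\le2E\int_{\tau_1}^{\tau_2}|\Dp_\tau F|^2d\tau .
\]
\item[(W2)] At one base point $(x,T)$, for some $C<\infty$ and some $1\le p<\infty$,
\[
|\D_xE_{(x,T)}F|\le C\,(E|\Dp F|^p)^{1/p}.
\]
\item[(W5)] At one base point $(x,T)$, for some $C<\infty$ and some sequence $\eps_i\downarrow0$,
\[
E(F^{\eps_i}-F^0)^2\le C\,E\int_0^{\eps_i}|\Dp_\tau F|^2d\tau .
\]
\end{enumerate}
The smooth structure in (R1) is unique. If all $g_t$ are complete, then \eqref{H} follows from the first sentence of (R1) and can be omitted.
\end{theorem}

\begin{remark}
In (R2)--(R5) the existence of $\Pi$ is not a hidden regularity assumption. For $F=c+f(X_\sigma)$ these inequalities do not involve $\Pi$, and each of them implies \eqref{S3}. For (R2) this is Jensen's inequality, and for the others see Section \ref{sec_reduce}. Theorem \ref{thm_transport} then supplies $\Pi$.
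\end{remark}

\begin{remark}
On incomplete manifolds \eqref{H} is a real restriction. Its second half can fail even on a flat, stochastically complete manifold \cite{Tha}.
\end{remark}

\subsection{Sharpness}

\begin{theorem}[The Dini condition is optimal]\label{counter}
Let $\omega$ be a modulus which is not Dini, let $n\ge2$ and $\eps>0$. There are a complete metric $g$ on $\R^n$ with
\[
|g_{ij}-\delta_{ij}|\le\eps,\qquad |g_{ij}(x)-g_{ij}(x')|\le\eps\,\omega(|x-x'|),
\]
and a closed null set $S$, with the following properties.
\begin{enumerate}
\item[(a)] The complement of $S$ is locally $C^1$-isometric to Euclidean space, and Brownian motion started there never hits $S$. In particular, $\Pi$ is classically defined.
\item[(b)] The static family $g_t=g$ satisfies the inequalities in (R2)--(R5) at every base point $(x,t)$ with $x\notin S$.
\item[(c)] The metric $g$ is not smooth in any $C^1$-compatible smooth structure.
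\end{enumerate}
\end{theorem}

The definition of weak solutions in \cite{HN,CH} asks for the gradient estimate at almost every base point, so these metrics are weak solutions. We also show that (W2) with $p=\infty$, and (R4) or (R5) for the whole interval $[0,t]$ alone, do not characterize the Ricci flow (Proposition \ref{sphere}).

We work on a fixed manifold and make no claim about general metric measure spaces. For static spaces, nonsmooth parallel gradients and transports have been proposed by Naber \cite{Nab} and Misumi \cite{Mis}. We do not compare them with Definition \ref{def_transport}.

\medskip
\noindent\textbf{Outline.} Section \ref{sec_heat} sets up Brownian motion in caloric coordinates, whose existence is proved in the appendix. Such coordinates are the parabolic counterpart of harmonic coordinates \cite{DK,Tay}, and were used for smooth Ricci flows in \cite{DSS,Bam}. In Section \ref{sec_transport} we prove Theorem \ref{thm_transport}, and in Section \ref{sec_main} we prove Theorem \ref{main}. Section \ref{sec_ex} contains the examples.

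\section{The heat equation and Brownian motion}\label{sec_heat}

\subsection{Caloric coordinates}

Let $g$ be a Dini family, extended by $g_t=g_T$ for $t>T$. In a chart put $a=\rho g^{-1}$, and let $D$ be the spatial differential. A function with $u,Du\in L^2_{loc}$ is caloric if, in distributions,
\begin{equation}\label{heat}
\rho\,\partial_tu=\dv(aDu),\qquad\text{where }\rho\,\partial_tu:=\partial_t(\rho u)-u\,\partial_t\rho .
\end{equation}
This notion depends only on the $C^1$ structure of $M$. If a subscript $\eps$ denotes mollification in $t$ alone, then $\rho\,\partial_tu_\eps-(\rho\,\partial_tu)_\eps\to0$ in $L^2_{loc}$ by Friedrichs' lemma, since $\rho$ is Lipschitz in $t$. Hence the chain rule holds for \eqref{heat}, and with it the Caccioppoli inequality and the weak maximum principle.

The next proposition is the only place where the Dini condition is used. It is proved in the appendix.

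\begin{proposition}[Caloric coordinates]\label{coords}
If $u$ is caloric, then $u$ and $Du$ are continuous. Near every point there are caloric functions $y^1,\dots,y^n$ such that $Dy$ is invertible and $(y,t)$ is a homeomorphism onto an open set.
\end{proposition}

We call $(y,t)$ a \textbf{caloric chart}. In such a chart we write $\partial_a=\partial/\partial y^a$, take $\partial_t$ at fixed $y$, and set
\[
G^{ab}=\ip{\D y^a,\D y^b},\qquad L=-\partial_t+G^{ab}\partial_a\partial_b .
\]
The matrix $G=(G^{ab})$ is continuous and positive definite, with inverse $(G_{ab})$. By the chain rule, the heat operator applied to $\varphi(y,t)$ equals $-L\varphi$. This holds for smooth $\varphi$, and by approximation for $\varphi\in W^{2,1}_p$ with $p>n+2$.

Let $Q_r(z)$ be the backward cylinder in the chart with radius $r$, height $r^2$ and top center $z$. Let $\ex_Qh=\inf_\ell\sup_Q|h-\ell|$, where $\ell$ ranges over affine functions of $y$ alone. We use the following standard facts about operators with continuous, uniformly elliptic coefficients. See \cite[Ch.~VII]{Lie} for (L1)--(L3), and \cite[Ch.~7, 10]{SV} and \cite[Ch.~2]{Kry} for (L4). Constants are uniform on compact subsets of the chart.
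\begin{enumerate}
\item[(L1)] On a cylinder $Q$, the equation $Lh=0$ with continuous data on the parabolic boundary has a unique solution that lies in $C(\bar Q)\cap W^{2,1}_{p,loc}$ for all $p<\infty$. It obeys the maximum principle.
\item[(L2)] Solutions satisfy scale invariant interior $W^{2,1}_p$ estimates. In particular, if $Lh=0$ on $Q_r=Q_r(z)$ and $\theta\le\frac12$, then
\[
r|\partial h|(z)\le C\sup_{Q_r}|h|,\quad \osc_{Q_{\theta r}}h\le C\theta\osc_{Q_r}h,\quad \ex_{Q_{\theta r}}h\le C\theta^{7/4}\ex_{Q_r}h .
\]
\item[(L3)] Nonnegative solutions satisfy the parabolic Harnack inequality.
\item[(L4)] The martingale problem for $L$ is well posed, also when stopped at exit times. Its solution is strong Markov, and It\^o's formula holds for functions in $W^{2,1}_p$ with $p>n+2$.
\end{enumerate}
Comparing a caloric function with the solution in (L1), by the maximum principle for \eqref{heat}, we see that the caloric functions are exactly the solutions of $Lu=0$ that lie in all $W^{2,1}_{p,loc}$.

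\subsection{Brownian motion}\label{sec_BM}

We define $X$ by requiring that it solve the martingale problem for $L$ in every caloric chart. Thus $Y^a=y^a(X)$ are continuous local martingales with
\[
d[Y^a,Y^b]=2G^{ab}(X)\,d\tau .
\]
By It\^o's formula, $d\,u(X)=\partial_au\,dY^a$ for caloric $u$. Hence the requirements in overlapping charts agree, and (L4) gives a unique strong Markov process up to its lifetime $\zeta$. Given isometries $\Pi$, the antidevelopment is $dW=G_{ab}N^a\,dY^b$, where $N^a=N^{y^a}$. This is independent of the chart, and $d[W^i,W^j]=2\delta^{ij}d\tau$.

We record three consequences.

First, for bounded Borel $f$ the function $u(x,t)=P_{st}f(x)$ is caloric for $t>s$. Indeed, by the strong Markov property, $u$ is the expectation of its own values at the exit from a small cylinder. Such expectations are caloric for continuous boundary values by (L1), and for bounded Borel ones by (L2) and the monotone class theorem.

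Second, by (L3) and connectedness, a nonnegative caloric function on $M\times(s,t]$ that vanishes at a point $(x,t)$ vanishes identically. Hence the law of $X_\sigma$ has \textbf{full support} in its time slice for each $0<\sigma<t$.

Third, for a cylinder function $F$ the martingale $F^\tau$ is continuous, with absolutely continuous quadratic variation. Before $\zeta$ this holds because, between evaluation times, $F^\tau$ is a caloric function of $X_\tau$ with the earlier evaluations as parameters. Let $\zeta_m\uparrow\zeta$ be the exit times from a compact exhaustion of $M\times I$. The $\Sigma_{\zeta_m}$ generate the whole $\sigma$-algebra, so $F^{\zeta_m}\to F$, and there is no jump at $\zeta$.

\begin{lemma}[Short times]\label{short}
Let $r=\sqrt{t-s}\to0$.
\begin{enumerate}
\item[(a)] We have $DP_{st}f(x)-Df(x)\to0$, uniformly for $(x,t)$ in a compact set and for $f$ in a uniformly bounded family which is precompact in $C^1_{loc}$.
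\item[(b)] Let $u$ be caloric near $(x_0,t_0)$, and let $\chi$ be a smooth function with small support and $\chi=1$ near $x_0$. Then $|\D P_{st}(\chi u(\cdot,s))(x)-\D u(x,t)|\le Ce^{-c/r^2}$ for $(x,t)$ near $(x_0,t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(x,t)$. In (a), let $u$ be the affine function of $y$ that agrees with $f$ to first order at the point $(y(z),s)$. In (b), let $f=\chi u(\cdot,s)$. By the exponential martingale inequality, a path starting in $Q_{r/2}(z)$ leaves a fixed neighborhood before it reaches time $s$ with probability at most $Ce^{-c/r^2}$. Until then $u(X)$ is a martingale and $E|Y-y(z)|^2\le Cr^2$. Hence $\sup_{Q_{r/2}(z)}|P_{s\cdot}f-u|$ is $o(r)$ in (a), and at most $Ce^{-c/r^2}$ in (b). Now apply (L2).
\end{proof}

By Lemma \ref{short} and (L2), if $u\in C^1_c(M^k)$, then $P_{st}[u(x_1,\dots,x_{k-1},\cdot)](x)$ has spatial derivatives that are jointly continuous in $(x_1,\dots,x_{k-1},x,t)$ for $t\ge s$. So integrating out the last variable of an elementary function gives an elementary function if $k\ge2$, and $x\mapsto E_{(x,t)}F$ is $C^1$ for every cylinder function $F$.

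\section{Stochastic parallel transport}\label{sec_transport}

In this section we prove Theorem \ref{thm_transport}.

\subsection{Uniqueness and the smooth case}

Let $\Pi$ be a stochastic parallel transport. In a caloric chart write $H^{y^a}=-\gamma^a_{bc}N^b\otimes N^c$ and $dA^{ab}=\ip{d\A\,N^a,N^b}$. Then $\gamma^a_{bc}=\gamma^a_{cb}$ and $dA^{ab}=dA^{ba}$, and \eqref{bochner} reads
\begin{equation}\label{SDE}
dN^a=-\gamma^a_{bc}N^c\,dY^b+G_{bc}N^c\,dA^{ab}.
\end{equation}
For any solution of \eqref{SDE}, the matrix $K^{ab}=\ip{N^a,N^b}$ solves the linear equation
\begin{equation}\label{gram}
\begin{split}
dK^{ab}={}&-(\gamma^a_{cd}K^{db}+\gamma^b_{cd}K^{ad})\,dY^c+2G^{cd}\gamma^a_{ce}\gamma^b_{df}K^{ef}\,d\tau\\
&+G_{cd}(K^{db}dA^{ac}+K^{ad}dA^{bc}).
\end{split}
\end{equation}
Since $\Pi$ is isometric, $K=G(X)$, and \eqref{gram} becomes
\begin{equation}\label{dG}
d\,G(X)=Z_c\,dY^c+q(G,Z)\,d\tau+2\,dA,
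\end{equation}
where
\begin{equation}\label{christoffel}
Z^{ab}_c=-\gamma^a_{cd}G^{db}-\gamma^b_{cd}G^{ad},\qquad q^{ab}=2G^{cd}G^{ef}\gamma^a_{ce}\gamma^b_{df}.
\end{equation}
By Christoffel's formula, $\gamma\mapsto Z$ is a linear bijection between arrays symmetric in the two lower indices and arrays symmetric in the two upper indices. Thus $q$ is a smooth function of $(G,Z)$, quadratic in $Z$.

The process $G(X)$ does not depend on $\Pi$. By \eqref{dG} it determines $Z$, then $\gamma$, and then $dA$. The linear equation \eqref{SDE} now determines $N^a$, chart after chart. This proves uniqueness.

If $g$ is smooth, It\^o's formula and the evolution equation for $\D u$ \cite[Sections 3.5 and 4.1]{HN} show that the transport of \cite{HN} satisfies \eqref{bochner} with
\begin{equation}\label{smoothA}
H^u=\Pi\,\D^2u\,\Pi^{-1},\qquad d\A=\Pi\,(\Ric+\tfrac12\partial_tg)\,\Pi^{-1}d\tau .
\end{equation}

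\subsection{Existence}

We now assume \eqref{S3}.

\begin{lemma}[Submartingale property]\label{sub}
If $u$ is caloric, then $|\D u|^2(X)$ is a local submartingale, from every base point.
\end{lemma}

\begin{proof}
Let $\chi$ be as in Lemma \ref{short}(b), and put $w=|\D(\chi u)|^2$. That lemma and \eqref{S3} give
\[
w(z)\le E_zw(X_\delta)+Ce^{-c/\delta}
\]
for all small $\delta$ and all $z$ in a small open set $U$ on which $w=|\D u|^2$. Sum this inequality along a grid of mesh $\delta$, stopping at the first grid time after $X$ leaves $U$. The total error is $O(\delta^{-1}e^{-c/\delta})$. Since $w$ is bounded and continuous, we can let $\delta\to0$.
\end{proof}

By polarization, $G(X)$ and $\partial_au(X)=G_{ab}\ip{\D u,\D y^b}(X)$ are continuous semimartingales. We need to identify their differentials.

\begin{lemma}[It\^o formulas]\label{ito}
In a caloric chart, $\partial G\in L^2_{loc}$ on $\{t<T\}$. From every base point, the martingale part of $G(X)$ is $\int\partial_cG\,dY^c$, and for every caloric $u$
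\begin{equation}\label{dJ}
d\,\partial_au(X)=\partial_a\partial_bu\,dY^b-\partial_aG^{bc}\,\partial_b\partial_cu\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Fix a point $z_0$ with time less than $T$. Transplant a small neighborhood of $z_0$ into a Dini family on a torus, defined for a short time interval. To do so, take $\chi g+(1-\chi)g_{\rm flat}$ with a spatial cutoff $\chi$, and rescale it conformally to have density $\chi\rho+1-\chi$. On the torus,
\[
\frac d{dt}\int P_{st}f\,\rho\,dx=\int P_{st}f\,\partial_t\rho\,dx .
\]
Start $X$ in any time slice, distributed according to the normalized volume measure. By Gronwall's inequality the law of $X_\tau$ has a density bounded above and away from zero. Therefore
\begin{equation}\label{occ}
C^{-1}\|h\|_{L^1}\le E\int|h|(X_\tau)\,d\tau\le C\|h\|_{L^1}
\end{equation}
for functions $h$ on the region below the starting slice.

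\emph{Step 2: the martingale part.} Let $w=|\D u|^2$ with $u$ caloric near $z_0$. Choose a smooth function $\psi(y,t)$ that vanishes near $z_0$ and exceeds $w+2$ outside a compact subset of the transplanted neighborhood. Put
\[
\hat w=\max(w-\psi,-1)-\Lambda t,
\]
where the maximum is extended by $-1$ to the rest of the torus. For large $\Lambda$, Lemma \ref{sub} shows that $\hat w(X)$ is a bounded continuous submartingale. Write $\hat w(X)=\hat w(X_0)+m+V$ with $m$ a martingale and $V$ continuous and increasing. Both are square integrable.

Take a partition $(\tau_j)$ of mesh $\delta$. Between the time slices corresponding to $\tau_j$ and $\tau_{j+1}$, let $w_\delta$ be the heat flow starting from $\hat w$ on the lower slice. Then $w_\delta\to\hat w$ uniformly. With $\Delta_jV=V_{\tau_{j+1}}-V_{\tau_j}$, It\^o's formula gives
\[
\int\partial_aw_\delta\,dY^a=\sum_j\big(\hat w(X_{\tau_{j+1}})-E[\hat w(X_{\tau_{j+1}})|\Sigma_{\tau_j}]\big)
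=m_{\rm end}+\sum_j\big(\Delta_jV-E[\Delta_jV|\Sigma_{\tau_j}]\big).
\]
The integral on the left is independent of the charts used. The last sum has second moment at most $E\sum_j(\Delta_jV)^2$, which tends to zero by dominated convergence. By the It\^o isometry and \eqref{occ}, $\D w_\delta$ is Cauchy in $L^2$. Hence $\D\hat w\in L^2$ and $dm=\partial_a\hat w\,dY^a$. By polarization, the assertions about $G$ hold near $z_0$ for this process.

\emph{Step 3: formula \eqref{dJ}.} Let $\partial^h_a$ be the difference quotient in $y^a$. From $Lu=0$ we get
\[
L\,\partial_a^hu=-(\partial_a^hG^{bc})\,\partial_b\partial_cu(\cdot+he_a).
\]
As $h\to0$, the right side converges in $L^1_{loc}$ to $-\partial_aG^{bc}\partial_b\partial_cu$. Also $\partial_a^hu\to\partial_au$ locally uniformly, and $\partial_b\partial_a^hu\to\partial_b\partial_au$ in $L^2_{loc}$. Apply It\^o's formula to $\partial_a^hu$ and pass to the limit using \eqref{occ}.

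\emph{Step 4: arbitrary base points.} We have found a neighborhood $U$ of $z_0$ such that both formulas hold, until $X$ leaves $U$, from almost every point of each time slice of $U$. This is a statement about the stopped process, so it also holds on $M$.

If $B$ is a null set in a time slice of $U$, then on the torus $P_{st}1_B$ is continuous and has integral zero, so it vanishes. A path in $M$ that lies in $B$ at a time $\sigma>0$ has been in $U$ since some earlier rational time. By the Markov property this has probability zero. Thus on $M$ the law of $X_\sigma$ is absolutely continuous, for every base point and every $\sigma>0$.

The Markov property at rational times and a countable cover now give both formulas for $\tau>0$. They extend to $\tau=0$ because $G(X)$ and $\partial u(X)$ are continuous semimartingales from time $0$. Indeed, finiteness of their quadratic variations makes $|\partial G|^2(X)$ and $|\partial^2u|^2(X)$ integrable near $\tau=0$.
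\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm_transport}]
In a caloric chart put $Z=\partial G(X)$. Define $\gamma$ by \eqref{christoffel} and $dA$ by \eqref{dG}. By Lemma \ref{ito}, $A$ has locally finite variation. Solve the linear equation \eqref{SDE}, starting from $N^a=\Pi\D y^a$ with the isometry $\Pi$ already constructed at the initial time. Both $\ip{N^a,N^b}$ and $G^{ab}(X)$ solve \eqref{gram}, so they agree. Hence $\Pi_\tau:\D y^a\mapsto N^a_\tau$ is an isometry.

For caloric $u$ we have $N^u=\partial_au\,N^a$. By \eqref{SDE} and \eqref{dJ},
\[
\begin{split}
dN^u={}&(\partial_b\partial_cu-\gamma^a_{bc}\partial_au)N^c\,dY^b+\partial_au\,G_{bc}N^c\,dA^{ab}\\
&-\big(Z_c^{ab}+2\gamma^a_{cd}G^{db}\big)\partial_a\partial_bu\,N^c\,d\tau .
\end{split}
\]
The last line vanishes by \eqref{christoffel}. Since $dY^b=\ip{N^b,dW}$, this is \eqref{bochner}, with $\A$ defined by $\ip{d\A\,N^a,N^b}=dA^{ab}$. Continuing from chart to chart defines $\Pi$ on $[0,\zeta)$.
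\end{proof}

\section{Proof of the main theorem}\label{sec_main}

We first show that (R1) implies (R2)--(R5), then that each of the inequalities implies (W2), and finally that (W2) implies (R1).

\subsection{The estimates on path space}\label{sec_forward}

This part follows known lines. It combines the bounded martingale argument of Thalmaier \cite{Tha} with the proof of the log-Sobolev inequality in \cite{CHL,HN}.

\begin{proposition}[Gradient and martingale formulas]\label{formulas}
Assume (R1). At every base point and for every cylinder function $F$,
\[
\D_xE_{(x,t)}F=E\,\Dp F,\qquad dF^\tau=\ip{E[\Dp_\tau F|\Sigma_\tau],dW_\tau}.
\]
\end{proposition}

\begin{proof}
Let $F=u(X_{\sigma_1},\dots,X_{\sigma_k})$ and put $\sigma_0=0$. Freeze the first $k-1$ arguments, and let $v$ be the heat flow of $u$ in the last one, starting at time $t-\sigma_k$. By \eqref{smoothA}, $N^v$ is a local martingale on $[\sigma_{k-1},\sigma_k)$. By \eqref{H} it is bounded and $X$ does not explode. By Lemma \ref{short}(a) it converges to $\Pi_{\sigma_k}\D^{(k)}u$. Thus
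\[
N^v_\tau=E[\Pi_{\sigma_k}\D^{(k)}u\,|\Sigma_\tau]\qquad(\sigma_{k-1}\le\tau\le\sigma_k).
\]
Since $F^\tau=v(X_\tau)$ on this interval, the second formula holds there. If $k=1$ we also get the first formula. If $k\ge2$, then $F'=F^{\sigma_{k-1}}$ is elementary with $k-1$ evaluation times. The last display and differentiation in the parameters give $\Dp_\tau F'=E[\Dp_\tau F|\Sigma_{\sigma_{k-1}}]$ for $\tau\le\sigma_{k-1}$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of (R1)$\Rightarrow$(R2)--(R5)]
The estimates (R2), (R3) and (R5) follow from Proposition \ref{formulas} and Jensen's inequality. For (R4), let $m_\tau=(F^2)^\tau+\eps$. The drift of $m\log m$ is
\[
m_\tau^{-1}\big|E[2F\,\Dp_\tau F|\Sigma_\tau]\big|^2\le4E[|\Dp_\tau F|^2|\Sigma_\tau].
\]
Integrate and let $\eps\to0$.
\end{proof}

The next lemma gives the last sentence of Theorem \ref{main}. Its nonexplosion part is due to Kuwada and Philipowski \cite{KP}. We include the standard cutoff argument.

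\begin{lemma}[Complete flows]
A smooth Ricci flow with complete time slices satisfies \eqref{H}.
\end{lemma}

\begin{proof}
Fix $o\in M$ and let $d=d_{g_t}(o,\cdot)$. By completeness, $d$ is continuous and proper on $M\times[s,T]$. Write $\Box=\partial_t-\Delta$. By \cite[Lemma 8.3(a)]{Per}, $\Box d\ge-C$ in the barrier sense on $\{d>1\}$, where $C$ depends only on $n$ and the curvature on $\{d\le1\}$. Let $\phi=\chi(d/R)$, with $R$ large and $\chi$ a decreasing cutoff equal to $1$ on $[0,1]$. Then $\Box\phi\le C/R$ and $|\D\phi|\le C/R$.

Let $u=P_{s\cdot}f$ with $f\in C_c^1(M)$ or $f=1$. From $\Box|\D u|^2=-2|\D^2u|^2$ and $\Box u^2=-2|\D u|^2$ we obtain $\Box(\phi^2|\D u|^2+C'R^{-1}u^2)\le0$. Apply the maximum principle, using Lemma \ref{short}(a) at the initial time, and let $R\to\infty$. This gives $|\D u|\le\sup|\D f|$. For $f=1$ it follows that $u$ is constant, so $u=1$.
\end{proof}

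\subsection{Reduction to one gradient estimate}\label{sec_reduce}

Clearly (R2)$\Rightarrow$(W2) and (R5)$\Rightarrow$(W5). Integration in $\tau$ gives (R3)$\Rightarrow$(R5). Applying (R4) to $1+\eps F$ and letting $\eps\to0$ gives (R4)$\Rightarrow$(R5).

\begin{proof}[Proof of (W5)$\Rightarrow$(W2)]
Suppose first that all evaluation times of $F$ are positive. For small $\tau$ we have $\Dp_\tau F=\Dp F$ and $F^\tau=v(X_\tau)$, where $v$ is caloric and $v(\cdot,T)=E_{(\cdot,T)}F$. If $\eta$ is the exit time from a small neighborhood of the base point, then
\[
E(F^\eps-F^0)^2\ge2E\int_0^{\eps\wedge\eta}|\D v|^2(X_\tau)\,d\tau=2\eps|\D v|^2(x,T)+o(\eps).
\]
Hence $2|\D_xEF|^2\le CE|\Dp F|^2$.

For general $F$, define $F_\delta$ by moving the evaluation time $0$ to $\delta$. Then $\Dp F_\delta\to\Dp F$ in $L^2$ by bounded convergence. For each elementary term that was changed, the expectation has the form $P_{T-\delta,T}f_\delta$, where $f_\delta\to f_0$ in $C^1$ with supports in a fixed compact set. By Lemma \ref{short}(a), $\D_xEF_\delta\to\D_xEF$. So (W2) holds with $p=2$.
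\end{proof}

\subsection{From one base point to a martingale identity}

For the rest of this section we assume (W2), and $X$ is based at the point $(x,T)$ given there.

\begin{lemma}[The constant is irrelevant]\label{identity}
For every cylinder function, $\D_xEF=E\,\Dp F$.
\end{lemma}

\begin{proof}
Choose $\xi^i\in C^1_c(M)$ with $\xi^i(x)=0$ such that the vectors $e_i=\D\xi^i(x)$ form an orthonormal basis. Given cylinder functions $\Phi_i$, put $\Phi=\sum\Phi_ie_i$ and $\tilde F=F-\sum\xi^i(X_0)\Phi_i$. At the base point,
\[
\Dp\tilde F=\Dp F-\Phi,\qquad \D_xE\tilde F=\D_xEF-E\Phi .
\]
So (W2) gives $|\D_xEF-E\Phi|\le C\|\Dp F-\Phi\|_{L^p}$. The cylinder functions form an algebra of bounded functions that contains the constants and generates the $\sigma$-algebra. They are therefore dense in $L^p$, and we can let $\Phi\to\Dp F$.
\end{proof}

\begin{proposition}[Gradients are martingales]\label{mart}
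Let $f\in C^1_c(M)$, $0<s<T$, $u=P_{s\cdot}f$ and $\sigma'=T-s$. Then
\begin{equation}\label{Nmart}
N^u_\sigma=E[\Pi_{\sigma'}\D f(X_{\sigma'})|\Sigma_\sigma]\qquad(0\le\sigma<\sigma').
\end{equation}
Moreover, $\A=0$.
\end{proposition}

\begin{proof}
Let $\Phi$ be elementary with last evaluation time $\sigma$. Then $F=\Phi\cdot(f(X_{\sigma'})-u(X_\sigma))$ is a cylinder function. By the Markov property its expectation vanishes at every base point in $M\times\{T\}$. Lemma \ref{identity} gives
\[
0=E\big[(f(X_{\sigma'})-u(X_\sigma))\Dp\Phi\big]+E\big[\Phi\,(\Pi_{\sigma'}\D f(X_{\sigma'})-N^u_\sigma)\big].
\]
The first term vanishes, since $\Dp\Phi$ is $\Sigma_\sigma$-measurable. As $\Phi$ is arbitrary, \eqref{Nmart} holds on $\{\sigma<\zeta\}$. On $\{\sigma\ge\zeta\}$ both sides are zero.

Thus $N^u$ is a martingale, and \eqref{bochner} gives $d\A\,N^u=0$. By Lemma \ref{short}(a), every point of $M\times I$ has a neighborhood on which $n$ such functions $u$ have independent gradients. Countably many of these neighborhoods cover $M\times I$, so $\A=0$.
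\end{proof}

\subsection{Regularity}

By \eqref{dG} and Proposition \ref{mart}, in every caloric chart
\begin{equation}\label{BSDE}
d\,G(X)=Z_c\,dY^c+q(G,Z)\,d\tau,\qquad |q(G,Z)|\le C|Z|^2 .
\end{equation}
This is a stochastic form of a parabolic system with quadratic growth. We control the quadratic term by a convex function, as in Kendall's treatment of harmonic maps \cite{Kendall}, and then iterate in the manner of Caffarelli \cite{Caf}.

\begin{proposition}[Smoothness in caloric coordinates]\label{reg}
In every caloric chart, $G$ is a smooth function of $(y,t)$ for $t\le T$.
\end{proposition}

\begin{proof}
We work in a compact part of the chart, with cylinders $Q=Q_r(z)\subset\{t\le T\}$. Write $\alpha(r)=\osc_QG$ and $e(r)=\ex_QG$. Note that $\alpha(r)\to0$ uniformly in $z$.

\emph{Step 1: comparison.} Let $h$ solve $Lh=0$ in $Q$, with $h=G$ on the parabolic boundary. We claim that, for small $r$,
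\begin{equation}\label{compare}
\sup_Q|G-h|\le C\alpha(r)^2 .
\end{equation}
Fix $\sigma>0$ and work on the event $\{X_\sigma\in Q\}$. Let $\eta$ be the next exit time from $Q$. By \eqref{BSDE}, the drift of $|G(X)-G(z)|^2$ on $[\sigma,\eta]$ is
\[
2G^{cd}\ip{Z_c,Z_d}+2\ip{G-G(z),q}\ge(2c-C\alpha(r))|Z|^2\ge c|Z|^2 .
\]
Hence $E[\int_\sigma^\eta|Z|^2d\tau\,|\Sigma_\sigma]\le C\alpha(r)^2$. Since $h(X)$ is a bounded martingale on $[\sigma,\eta]$,
\[
|h(X_\sigma)-G(X_\sigma)|=\big|E[G(X_\eta)-G(X_\sigma)|\Sigma_\sigma]\big|
=\Big|E\Big[\int_\sigma^\eta q\,d\tau\,\Big|\Sigma_\sigma\Big]\Big|\le C\alpha(r)^2
\]
almost surely. The law of $X_\sigma$ has full support and $G-h$ is continuous, so \eqref{compare} follows.

\emph{Step 2: iteration.} From \eqref{compare} and (L2) we get
\[
\alpha(\theta r)\le C\theta\alpha(r)+C\alpha(r)^2,\qquad e(\theta r)\le C\theta^{7/4}e(r)+C\alpha(r)^2 .
\]
Fix $\theta$ small. For small $r$ the first inequality gives $\alpha(\theta r)\le\theta^{3/4}\alpha(r)$, so $\alpha(r)\le Cr^{3/4}$. The second then gives $e(r)\le Cr^{3/2}$. These bounds are uniform in $z$. By Campanato's characterization of H\"older spaces, $\partial G$ exists and is $\frac12$-H\"older for the parabolic distance, and
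\[
|G(y',t')-G(y,t)-\partial G(y,t)(y'-y)|\le C\big(|y'-y|+|t'-t|^{1/2}\big)^{3/2}.
\]

\emph{Step 3: the equation.} It follows that the increments of $G(X)-\int\partial_cG\,dY^c$ over time steps $\delta$ have second moment $O(\delta^{3/2})$. This process therefore has zero quadratic variation, so $Z=\partial G(X)$.

The function $q(G,\partial G)$ and the coefficients of $L$ are H\"older continuous. By Schauder theory there is a classical solution $h$ of $Lh=q(G,\partial G)$ in $Q$, with $h=G$ on the parabolic boundary. By \eqref{BSDE}, $(G-h)(X)$ is a bounded martingale on $[\sigma,\eta]$ that vanishes at $\eta$. As in Step 1, we conclude that $G=h$. Thus $G$ is a classical solution of $LG=q(G,\partial G)$, with H\"older continuous second derivatives. Repeated use of the interior Schauder estimates shows that $G$ is smooth.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of (W2)$\Rightarrow$(R1)]
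\emph{The smooth structure.} In a caloric chart, $g_t$ is the pullback of the smooth metric $\hat g_t=G_{ab}\,dy^ady^b$ under the $C^1$ diffeomorphism $y(\cdot,t)$. Put $b^c=\Delta_{\hat g_t}y^c$, a smooth function of $(y,t)$. The weak Laplacian is invariant under $C^1$ diffeomorphisms. So in the original coordinates, equation \eqref{heat} for $y$ says that $\partial_ty=b(y,t)$. By continuity, this ordinary differential equation holds along every line on which the original spatial coordinate is constant.

Hence, near any point $(x_0,t_0)$, we have $y(\cdot,t)=\Psi_t\circ y(\cdot,t_0)$, where $\Psi$ is the smooth flow of $b$. In the time-independent $C^1$ chart $y(\cdot,t_0)$ the metric is $\Psi_t^*\hat g_t$, which is smooth in space and time.

For each $t$, let $\mathcal S_t$ be the set of $C^1$ charts in which $g_t$ is smooth. These charts cover $M$. Isometries between smooth metrics are smooth, so $\mathcal S_t$ is a smooth structure, and it is the only compatible one in which $g_t$ is smooth. By the previous paragraph, the germ of $\mathcal S_t$ at each $x_0$ is locally constant in $t$. Hence $\mathcal S_t$ is independent of $t$, and $g$ is smooth on $M\times I$ in this structure.

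\emph{The equation.} By uniqueness, $\Pi$ is the classical transport. Since $\A=0$, formula \eqref{smoothA} shows that $\Ric+\frac12\partial_tg$ vanishes along almost every path. By full support and continuity it vanishes on $M\times I$.

\emph{Condition \eqref{H}.} Let $f,u,\sigma'$ be as in Proposition \ref{mart}. By \eqref{Nmart} and full support, $|\D u|\le\sup|\D f|$ on $M\times(s,T]$.

It remains to exclude explosion. Take $0\le f\le1$ with $f\not\equiv0$, and put $m_\tau=u(X_\tau)$. By Section \ref{sec_BM}, $m$ is a continuous martingale with $m_0>0$ and $dm=\ip{N^u,dW}$. It vanishes from time $\zeta$ on. Continue $W$ after $\zeta$ by an independent Brownian motion with the same normalization. Since $N^u$ is a martingale, we obtain Bismut's formula \cite{Bis}
\[
2(\sigma'-\tau)N^u_\tau=E[m_{\sigma'}(W_{\sigma'}-W_\tau)|\Sigma_\tau].
\]
If $\xi$ is a standard Gaussian vector and $0\le\beta\le1$ is a random variable, then $E[\beta|\xi|]\le\lambda E\beta+Ce^{-\lambda^2/8}$ for all $\lambda>0$. Choosing $\lambda^2=8\log(e/m_\tau)$, we find
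\[
|N^u_\tau|^2\le\frac{C}{\sigma'-\tau}\,m_\tau^2\log(e/m_\tau).
\]
The drift of $\log(e/m)$ is $|N^u|^2/m^2$. Let $\eta_j$ be the first time at which $m\le1/j$. For $\tau<\sigma'$, Gronwall's inequality bounds $E\log(e/m_{\tau\wedge\eta_j})$ independently of $j$. So $m$ does not reach zero before $\sigma'$, and $\zeta\ge\sigma'$ almost surely. As $s$ is arbitrary, $\zeta=T$. The nonnegative caloric function $1-P_{s\cdot}1$ therefore vanishes at $(x,T)$, and hence identically.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples}\label{sec_ex}

\subsection{Weak solutions below the Dini threshold}

The idea is to place positive curvature on a set that Brownian motion does not hit. Some weak formulations are known to miss the vertex of a two-dimensional cone \cite{Lott,ELS}, but a cone is not given by a continuous metric. We spread the curvature over a Cantor set instead. (For other Alexandrov spaces with curvature on a Cantor set, see \cite{Li}.) Failure of the Dini condition is what makes this set polar.

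\begin{proof}[Proof of Theorem \ref{counter}]
We construct the example for $n=2$. For larger $n$ take its product with $\R^{n-2}$, to which the same arguments apply. Since $\eps$ is arbitrary, we may assume $\omega(1)=1$ and $\eps<1$.

\emph{The Cantor set.} Let $\ell_0=1$, and define $\ell_k$ by $\omega(\ell_k)=2^{-k}$. By concavity, $\ell_{k+1}\le\ell_k/2$. Start from $[0,1]$, and in each interval of generation $k$ keep the two end intervals of length $\ell_{k+1}$. Let $K$ be the limit set, and let $\mu$ be the probability measure on $K$ that gives mass $2^{-k}$ to each interval of generation $k$.

Suppose $\ell_{k+1}\le r<\ell_k$. An interval $J$ of length $r$ meets at most two intervals of generation $k$. If $a\in K$, then $[a-r,a+r]$ contains an interval of generation $k+1$. Thus
\[
\mu(J)\le4\omega(r),\qquad \mu([a-r,a+r])\ge\tfrac12\omega(r).
\]
By the second inequality, the logarithmic potential of $\mu$ satisfies
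\[
\int\log\frac1{|a-b|}\,d\mu(b)=\int_0^1\mu([a-r,a+r])\,\frac{dr}r=\infty\qquad(a\in K).
\]
Hence $K$ is a polar subset of the plane, and so is its similar copy $S=\{(a,a):a\in K\}$.

\emph{The metric.} Put $m(a)=\frac\eps4\mu((-\infty,a])$ and $\beta(x_1,x_2)=m(\min(x_1,x_2))$, and define
\[
g=dx_1^2+2\sin\beta\,dx_1dx_2+dx_2^2 .
\]
This metric is complete and satisfies the two stated bounds.

\emph{Proof of (a).} On $\{x_2>x_1\}$, the map
\[
(x_1,x_2)\mapsto\Big(\int_0^{x_1}\cos m,\ \ x_2+\int_0^{x_1}\sin m\Big)
\]
is a local $C^1$ isometry to the Euclidean plane. The half plane $\{x_1>x_2\}$ is symmetric. Near a point of the diagonal outside $S$, the coefficients of $g$ are constant. These charts make $M'=\R^2\setminus S$ a smooth flat manifold.

Brownian motion for $g$ is the diffusion of the Dirichlet form $\int|\D f|^2d\mathrm{vol}_g$. This form is uniformly elliptic, so it is conservative and has a continuous heat kernel. It is comparable to the Euclidean form, so $S$ has zero capacity. Hence $S$ is never hit \cite[Sections 4.1--4.2]{FOT}, and from points of $M'$ the process is the nonexploding Brownian motion of $M'$.

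\emph{Proof of (b).} Since $\beta=\frac\eps4\int1_{\{a\le x_1\}}1_{\{a\le x_2\}}\,d\mu(a)$, the distribution $\partial_1\partial_2\beta$ is a nonnegative measure. Let $g_\delta$ be defined like $g$, with $\beta$ replaced by its mollification $\beta_\delta$. The Gauss curvature of $g_\delta$ is
\[
\partial_1\partial_2\beta_\delta/\cos\beta_\delta\ge0 .
\]
So the heat flow of the complete metric $g_\delta$ does not increase Lipschitz constants of bounded functions \cite{BE}. As $g_\delta\to g$ uniformly, the heat semigroups converge, and the same is true for $g$.

Now repeat the proof of Proposition \ref{formulas} on $M'$, for test functions that are Lipschitz with compact support on $(\R^2)^k$ and $C^1$ on $(M')^k$. The Lipschitz bound shows that the local martingales $N^v$ are bounded, and that this class is preserved when the last variable is integrated out. Lemma \ref{short}(a) applies on $M'$. So both formulas of the proposition hold, and the inequalities in (R2)--(R5) follow as in Section \ref{sec_forward}.

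\emph{Proof of (c).} The field $\partial_2$ is parallel on $\{x_2\ge x_1\}\setminus S$, and $\partial_1$ is parallel on $\{x_1\ge x_2\}\setminus S$. The two are orthogonal at $(-1,-1)$ but not at $(2,2)$. Hence a loop around $S$ has nontrivial holonomy. If $g$ were smooth in a compatible structure, it would be flat on the dense set $M'$ and so flat everywhere. This is impossible, because $\R^2$ is simply connected.
\end{proof}

\subsection{The round sphere}

\begin{proposition}[Limits of (W2) and (W5)]\label{sphere}
The static unit sphere $S^2$, which is not a Ricci flow, satisfies $|\D_xEF|\le\|\Dp F\|_{L^\infty}$ at every base point $(x,t)$. It also satisfies the inequalities in (R4) and (R5) for $(\tau_1,\tau_2)=(0,t)$.
\end{proposition}

\begin{proof}
Let $F=u(X_{\sigma_1},\dots,X_{\sigma_k})$, put $v_j=\Pi_{\sigma_j}\D^{(j)}u$, and let $B_\tau=\sum_{\sigma_j\ge\tau}e^{-(\sigma_j-\tau)}v_j$. The gradient and quadratic variation formulas of \cite[Sections 4.1--4.2]{HN} state that
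\[
\D_xEF=EB_0,\qquad \tfrac{d}{d\tau}[F^\bullet]_\tau=2|E[B_\tau|\Sigma_\tau]|^2 .
\]
Horizontal Brownian motion on the oriented frame bundle $SO(3)$ has full support at every positive time. So, near any attainable configuration of the points $X_{\sigma_j}$, the vectors $v_j$ are almost aligned with positive probability. Hence $\|\Dp F\|_{L^\infty}=\|\sum_j|v_j|\|_{L^\infty}\ge|EB_0|$.

Next let $h(\tau)=\int_\tau^tB_r\,dr$. Then $\Dp_\tau F=B_\tau+h(\tau)$ and $B=-h'$, so
\[
\int_0^t|\Dp_\tau F|^2d\tau=\int_0^t|B_\tau|^2d\tau+|h(0)|^2+\int_0^t|h|^2d\tau\ge\int_0^t|B_\tau|^2d\tau .
\]
The argument of Section \ref{sec_forward} gives (R4) and (R5) with $B_\tau$ in place of $\Dp_\tau F$, and the claim follows.
\end{proof}

\appendix
\section{Existence of caloric coordinates}

We prove Proposition \ref{coords} by a Campanato iteration. The method is standard, but we give the details because of the weight $\rho$ in \eqref{heat}.

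\begin{proof}[Proof of Proposition \ref{coords}]
For $z=(x_z,t_z)$ let $C_r(z)=B_r(x_z)\times(t_z-r^2,t_z+r^2)$. Let $\|v\|_r$ be $r^{-1}$ times the root mean square of $v$ on $C_r(z)$. Put $e_v(r)=\min_\ell\|v-\ell\|_r$, where $\ell$ ranges over affine functions of $x$ alone.

We will fix $\theta$ and then $\delta$, both depending only on $n$. After a linear change of coordinates and a parabolic rescaling about the given point, we may assume that on $C_2(0)$
\[
|a-\mathrm{Id}|+|\rho-1|+|\partial_t\rho|\le\delta,\qquad |a(x,t)-a(x',t)|\le\omega(|x-x'|),\qquad\sum_{k\ge0}\omega(\theta^k)\le\delta .
\]
Here $\omega$ is the rescaled modulus, and the last inequality uses the Dini condition. Let $z\in C_1(0)$ and $r\le1$.

\emph{Step 1.} We can choose $\theta$ and $\delta$ so that $e_v(\theta r)\le\frac12\|v\|_r$ for every caloric $v$ on $C_r(z)$. By scaling, take $r=1$. For the Euclidean heat equation, $e_v(\theta)\le C(n)\theta\|v\|_1$, and we fix $\theta\le\frac12$ with $C(n)\theta\le\frac14$.

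Suppose the claim fails for caloric functions $v_j$ with $\|v_j\|_1=1$ and $\delta_j\to0$. By the Caccioppoli inequality, $Dv_j$ is bounded in $L^2_{loc}$, so $v_j$ is uniformly approximated in $L^2_{loc}$ by its spatial mollifications. By \eqref{heat}, each fixed spatial mollification of $\rho_jv_j$ is bounded in $H^1_{loc}$ of space-time. Also $\rho_jv_j-v_j\to0$ in $L^2$. Hence a subsequence of $v_j$ converges in $L^2_{loc}$ to a solution of the Euclidean heat equation, which is a contradiction.

\emph{Step 2.} For affine $\ell$, let $w$ solve
\[
\rho\,\partial_tw-\dv(aDw)=\dv\big((a-a(x_z,t))D\ell\big)\quad\text{on }C_r(z)
\]
with zero initial and lateral values. It is obtained by smoothing the coefficients and taking a weak limit. The energy and Poincar\'e inequalities give $\|w\|_r\le C\omega(r)|D\ell|$. The function $\ell+w$ is caloric.

Let $u$ be caloric and square integrable on $C_2(0)$. Put $e_k=e_u(\theta^k)$, and let $\ell_k$ be the corresponding minimizer. Apply Step 1 to $u-\ell_k-w$, with $r=\theta^k$ and $\ell=\ell_k$. This gives
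\[
e_{k+1}\le\tfrac12e_k+C\omega(\theta^k)|D\ell_k| .
\]
Comparing $\ell_k$ and $\ell_{k+1}$ on the smaller cylinder gives
\[
|D\ell_{k+1}-D\ell_k|+|\ell_{k+1}(x_z)-\ell_k(x_z)|\le Ce_k .
\]
Summing, we get $\sum_{k\le j}e_k\le2e_0+C\delta\max_{k\le j}|D\ell_k|$ and $\max_{k\le j}|D\ell_k|\le|D\ell_0|+C\sum_{k\le j}e_k$. For small $\delta$ it follows that
\begin{equation}\label{sum}
\sum_ke_k\le C(e_0+\delta|D\ell_0|).
\end{equation}
In particular $|D\ell_k|$ is uniformly bounded, and so $e_k$ is dominated by a summable sequence independent of $z$. Therefore $\ell_k(x_z)$ and $D\ell_k$ converge uniformly on $C_1(0)$. As functions of $z$ they are convolutions of $u$ and $Du$ with approximate identities. Hence $u$ and $Du$ are continuous, and $|Du(z)-D\ell_0|\le C\sum_ke_k$.

\emph{Step 3.} Apply the construction at the start of Step 2 on $C_2(0)$ with $\ell=x^i$. We obtain caloric functions $y^i$ with $\|y^i-x^i\|_{L^2}\le C\delta$. By \eqref{sum}, $|Dy-\mathrm{Id}|\le C\delta\le\frac12$ on $C_1(0)$. So each $y(\cdot,t)$ is a $C^1$ diffeomorphism of $B_1$ onto its image, and $(y,t)$ is a homeomorphism of $C_1(0)$ onto an open set.
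\end{proof}

\end{document}
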